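\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GR}{\operatorname{GR}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\GL}{\mathsf{GL}}

\title{Slice Rank, Vertex Covers, and Orbit Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bl\"aser, Ikenmeyer, Lysikov, Pandey, and Schreyer proved that it is $\NP$-hard to decide whether a tensor of order three has slice rank at most a given number. We give a short proof of this theorem, valid over every field. To a graph with $m$ edges and vertex cover number $\tau$ we attach a tensor with three monomials per edge, and we show that its slice rank is exactly $m+\tau$. The argument needs only Gaussian elimination and the rank of a triangular $2\times2$ matrix. The same tensors give a short proof of a second theorem of these authors, the $\NP$-hardness of orbit closure containment. They also show that geometric rank is $\NP$-hard, and that slice rank and geometric rank are $\NP$-hard to approximate within some constant factor greater than one.
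\end{abstract}

\section{Introduction}

\subsection{Membership in varieties of tensors}

Many lower bound questions in algebraic complexity ask whether a given tensor lies in a given variety, and the variety is often an orbit closure. Bl\"aser, Ikenmeyer, Lysikov, Pandey, and Schreyer~\cite{BILPS} studied the complexity of such questions. They proved $\NP$-hardness for the variety of $3$-tensors of bounded slice rank, and for orbit closures of $3$-tensors under three general linear groups. They then used hardness of membership to derive barriers for algebraic natural proofs. This paper is about the two hardness theorems.

\subsection{The slice rank problem}

Let $\F$ be a field. We write a tensor of order three as a trilinear form $T(x,y,z)$ in three groups of variables. An \emph{$x$-term} is a product $\ell(x)B(y,z)$ of a linear form and a bilinear form, and \emph{$y$-terms} and \emph{$z$-terms} are defined symmetrically. The \emph{slice rank} $\srk(T)$ is the least number of terms, of any of the three kinds, whose sum is $T$. The notion comes from Tao's reformulation~\cite{Tao} of the solution of the cap set problem.

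\begin{problem}[\textsc{SliceRank}]
The input is the array of coefficients of a tensor $T\in\F^N\otimes\F^N\otimes\F^N$ and an integer $r$. The question is whether $\srk(T)\le r$.
\end{problem}

Adding unused variables does not change the slice rank, because they can be set to zero in any decomposition. We may therefore work with groups of different sizes and pad them afterwards. All our instances have coefficients $0$ and $1$, so the encoding of $\F$ plays no role.

\subsection{Earlier hardness proofs}

Sawin and Tao~\cite[Proposition~4]{ST} showed that when the support of a tensor is an antichain, its slice rank is the vertex cover number of the support, viewed as a hypergraph. The proof in~\cite{BILPS} is built on this result. It passes from 3-SAT to a bounded-occurrence variant and represents each variable by a gadget with $36$ vertices. It then labels the vertices and verifies the antichain condition by a case analysis.

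Brand, Kaski, and Wang~\cite{BKW} recently gave a simple hardness proof for slice strength, the analogue of slice rank for polynomials, in characteristic zero. They adapt the antichain criterion to that setting, and they contrast their argument with the involved proof for tensors, which it does not replace. Two unpublished proofs are mentioned in~\cite{BILPS}: one by Sawin for computing the slice rank in order three, and one by Harsha, Potukuchi, and Srinivasan in order four. We have seen neither.

\section{Our contributions}

\subsection{Hardness of slice rank}

Let $\tau(G)$ be the least size of a vertex cover of a graph $G$ with $m$ edges. In Section~\ref{sec:slice} we write down a tensor $T_G$ with
\[
  \srk(T_G)=m+\tau(G).
\]
This reduces \textsc{VertexCover} directly to \textsc{SliceRank}. No satisfiability problem, labelling, or antichain criterion is involved, and the only external fact is the $\NP$-hardness of \textsc{VertexCover}~\cite{Karp}.

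Two ingredients are borrowed. Lemma~\ref{lem:vector}, which we prove in full, is the argument by which Tao~\cite{Tao} computed the slice rank of diagonal tensors. The formula itself is an algebraic counterpart of Poljak's observation~\cite{Poljak} that subdividing an edge twice raises the vertex cover number by one. What we add is the encoding of an edge as a triangular $2\times2$ block, for which Tao's argument is already tight.

\subsection{Orbit closures and geometric rank}

In~\cite{BILPS}, the slice rank variety is described as a union of several orbit closures. To obtain a single orbit closure, that paper turns to a second problem, minrank, with its own chain of reductions. In Section~\ref{sec:orbit} we show that one member of the union suffices if every edge is used in both directions. Hardness of orbit closure containment then follows without minrank.

Section~\ref{sec:more} draws two further consequences of the formula. One concerns the geometric rank of Kopparty, Moshkovitz, and Zuiddam~\cite{KMZ}, who remark that they know of no hardness result for it. The other concerns approximation.

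\section{Hardness of slice rank}\label{sec:slice}

In this section $\F$ is arbitrary. For a vector $a$, let $\zeta(a)$ be the number of its zero coordinates, and let $T(a)$ be the matrix of the bilinear form $T(a,y,z)$.

\begin{lemma}\label{lem:vector}
For every tensor $T$ there is a vector $a$ with $\zeta(a)+\rk T(a)\le\srk(T)$.
\end{lemma}

\begin{proof}
Take a decomposition of $T$ into $r=\srk(T)$ terms, and let $\ell_i(x)B_i(y,z)$, $1\le i\le p$, be its $x$-terms. In echelon form, the system $\ell_1(x)=\dots=\ell_p(x)=0$ has at most $p$ pivot variables. Setting all free variables to $1$ gives a solution $a$ with $\zeta(a)\le p$. The substitution $x=a$ kills the $x$-terms, and it turns each of the other $r-p$ terms into a linear form in $y$ times a linear form in $z$. Hence $\rk T(a)\le r-p$.
\end{proof}

Let $G=(V,E)$ be a loopless graph with $m$ edges, each with an arbitrary fixed direction. Two vertices may be joined by more than one edge. Directions are irrelevant for vertex covers.

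\begin{definition}
Take a variable $x_v$ for every vertex $v$ and variables $x_e,y_e,y'_e,z_e,z'_e$ for every edge $e$. The primed variables belong to the $y$-group and the $z$-group, respectively. Put
\[
  T_G=\sum_{e=(u,v)\in E}\bigl(x_u\,y_e z_e+x_e\,y_e z'_e+x_v\,y'_e z'_e\bigr)
     =\sum_{e=(u,v)\in E}
       \begin{pmatrix}y_e&y'_e\end{pmatrix}
       \begin{pmatrix}x_u&x_e\\0&x_v\end{pmatrix}
       \begin{pmatrix}z_e\\z'_e\end{pmatrix}.
\]
\end{definition}

\begin{theorem}\label{thm:formula}
Over every field, $\srk(T_G)=m+\tau(G)$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $C$ be a vertex cover. For each $w\in C$, collect all monomials containing $x_w$ into one $x$-term. Now consider the remaining monomials of an edge $e=(u,v)$. If $u\in C$, they are all divisible by $z'_e$ and form one $z$-term. If $v\in C$, they are all divisible by $y_e$ and form one $y$-term. At least one case applies, so $\srk(T_G)\le|C|+m$.

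\emph{Lower bound.} Let $a$ be any assignment to the $x$-variables. The matrix $T_G(a)$ is block diagonal, with one block
\[
  M_e=\begin{pmatrix}a_u&a_e\\0&a_v\end{pmatrix}
\]
for each edge $e=(u,v)$. Let $Z=\{v\in V\mid a_v=0\}$, and let $d$ be the number of edges with no endpoint in $Z$. Adding one endpoint of each such edge to $Z$ gives a vertex cover, so $|Z|+d\ge\tau(G)$.

Now count the contributions to $\zeta(a)+\rk T_G(a)$. The vertices contribute $|Z|$ zero coordinates. Every edge $e$ contributes at least $1$, since either $a_e=0$ or $M_e\ne0$. An edge with no endpoint in $Z$ contributes at least $2$, since $\det M_e=a_ua_v\ne0$. Therefore
\begin{equation}\label{eq:count}
  \zeta(a)+\rk T_G(a)\;\ge\;|Z|+m+d\;\ge\;m+\tau(G).
\end{equation}
Lemma~\ref{lem:vector} now gives $\srk(T_G)\ge m+\tau(G)$.
\end{proof}

\begin{corollary}\label{cor:main}
Over every field, \textup{\textsc{SliceRank}} is $\NP$-hard under polynomial-time many-one reductions, even for tensors with coefficients in $\{0,1\}$.
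\end{corollary}

\begin{proof}
Map an instance $(G,k)$ of \textsc{VertexCover} to $(T_G,m+k)$, with $T_G$ padded to $N=|V|+2m$ variables in each group. This takes polynomial time. By Theorem~\ref{thm:formula}, $\tau(G)\le k$ if and only if $\srk(T_G)\le m+k$.
\end{proof}

\section{Hardness of orbit closure containment}\label{sec:orbit}

In this section $\F$ is algebraically closed, and closures are taken in the Zariski topology. The group $\GL_D^3=\GL_D\times\GL_D\times\GL_D$ acts on $\F^D\otimes\F^D\otimes\F^D$ by linear substitutions in the three groups of variables. The orbit closure of $T$ is contained in that of $S$ exactly when $T\in\overline{\GL_D^3\,S}$. We need one standard fact, and we recall its proof.

\begin{lemma}[{\cite[Corollary~2]{ST}}]\label{lem:closed}
The tensors of slice rank at most $r$ form a closed set.
\end{lemma}

\begin{proof}
We have $\srk(T)\le r$ if and only if $T$ vanishes on a product $A\times B\times C$ of subspaces whose codimensions sum to at most $r$. In one direction, take the common kernels of the linear factors of the terms. In the other, expand $T$ in coordinates adapted to $A$, $B$, and $C$. For each of the finitely many triples of codimensions, the vanishing is a closed condition on $(T,A,B,C)$. Grassmannians are projective, so the projection to $T$ is closed.
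\end{proof}

\begin{theorem}\label{thm:orbit}
Given $T,S\in\F^D\otimes\F^D\otimes\F^D$ with coefficients in $\{0,1\}$, deciding whether $T\in\overline{\GL_D^3\,S}$ is $\NP$-hard under polynomial-time many-one reductions.
\end{theorem}

\begin{proof}
Let $(H,k)$ be an instance of \textsc{VertexCover}, where $H$ has vertex set $V$ and $h\ge1$ edges, and $0\le k\le|V|$. Obtain $G$ by replacing each edge of $H$ with two oppositely directed edges. Then $\srk(T_G)=2h+\tau(H)$, and $T_G$ has at most $N=|V|+4h$ variables in each group.

Let $S$ be a sum of $k$ $x$-terms, $h$ $y$-terms, and $h$ $z$-terms on pairwise disjoint sets of variables, where each term is a single variable times an inner product of length $N$. For instance, the $i$-th $x$-term is $x_i\sum_{j=1}^N y_{ij}z_{ij}$. This is one of the unit slice rank tensors introduced in~\cite{BILPS}. Pad $T_G$ and $S$ to $D=(k+2h)N$ variables in each group. Both can be written down in polynomial time. We claim that
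\[
  T_G\in\overline{\GL_D^3\,S}\quad\Longleftrightarrow\quad\tau(H)\le k.
\]

Suppose that $T_G$ lies in the closure. Every tensor in the orbit of $S$ has slice rank at most $k+2h$. By Lemma~\ref{lem:closed} so does $T_G$, and hence $\tau(H)\le k$.

Conversely, let $C$ be a vertex cover of size $k$. For each edge $\{u,v\}$ of $H$, choose an endpoint in $C$, say $u$. In the upper bound of Theorem~\ref{thm:formula}, use a $z$-term for $(u,v)$ and a $y$-term for $(v,u)$. This writes $T_G$ as a sum of $k$ $x$-terms, $h$ $y$-terms, and $h$ $z$-terms, some possibly zero. Each bilinear factor has rank at most $N$, so each term arises from the corresponding term of $S$ by a linear substitution. The terms of $S$ share no variables, so these substitutions combine to give $T_G(x,y,z)=S(Px,Qy,Rz)$ for some $D\times D$ matrices $P,Q,R$. Since invertible matrices are dense among all matrices, $T_G\in\overline{\GL_D^3\,S}$.
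\end{proof}

\section{Geometric rank and approximation}\label{sec:more}

The \emph{geometric rank} $\GR(T)$ is the codimension of $\{(x,y)\mid T(x,y,\cdot)=0\}$ over the algebraic closure $\overline{\F}$. By \cite[Theorem~3.1]{KMZ},
\[
  \GR(T)=\min_j\bigl(j+\codim\{a\mid\rk T(a)=j\}\bigr),
\]
where $j$ runs over the ranks that occur.

\begin{corollary}\label{cor:gr}
We have $\GR(T_G)=m+\tau(G)$. In particular, over every field it is $\NP$-hard to decide whether $\GR(T)\le r$.
\end{corollary}

\begin{proof}
Work over $\overline{\F}$. The rank of each block $M_e$, and so of $T_G(a)$, depends only on which coordinates of $a$ vanish. The vectors with the same vanishing coordinates as $a$ form a set of codimension $\zeta(a)$. Thus $\GR(T_G)=\min_a\bigl(\zeta(a)+\rk T_G(a)\bigr)$. This minimum is at least $m+\tau(G)$ by~\eqref{eq:count}, and at most $\srk(T_G)=m+\tau(G)$ by Lemma~\ref{lem:vector}.
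\end{proof}

\begin{corollary}
There is a constant $\delta>0$ such that, over every field, approximating the slice rank or the geometric rank of a $3$-tensor within a factor $1+\delta$ is $\NP$-hard.
\end{corollary}

\begin{proof}
For some $\varepsilon>0$, it is $\NP$-hard to approximate $\tau=\tau(G)$ within a factor $1+\varepsilon$ on graphs of maximum degree three~\cite{AK}. Such graphs satisfy $m\le3\tau$. So if $m+\tau\le\rho\le(1+\varepsilon/4)(m+\tau)$, then $\tau\le\rho-m\le(1+\varepsilon)\tau$. By Theorem~\ref{thm:formula} and Corollary~\ref{cor:gr}, we can take $\delta=\varepsilon/4$.
\end{proof}

\end{document}
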